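\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lc}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\so}{\mathsf{s}}
\DeclareMathOperator{\vo}{\mathsf{v}}
\DeclareMathOperator{\s}{\sigma}

\begin{document}
\title{Restricted inverse zero-sum problems in groups of rank two below the extremal length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=C_m\oplus C_{mn}$. The longest sequences over $G$ with no zero-sum subsequence of length $\exp(G)$, and those with no short zero-sum subsequence, are known. We describe the sequences that are $d$ terms shorter, for all sufficiently large $m$, all $n$, and all $d\le (m-3)/2$. Each of them arises from a longest one by a simple contraction, as in the theorem of Savchev and Chen for cyclic groups. In particular, deleting at most $d$ terms leaves a subsequence of a longest one. Both this bound and the range of $d$ are best possible for each of these groups.
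\end{abstract}

\section{Introduction}

Zero-sum problems with a condition on the length go back to P.~Erd\H{o}s, A.~Ginzburg, and A.~Ziv \cite{EGZ}. For a finite abelian group $G$, let $\so(G)$ be the least length that forces a sequence over $G$ to have a zero-sum subsequence of length $\exp(G)$. Let $\eta(G)$ be the least length that forces a non-empty one of length at most $\exp(G)$. The associated inverse problems ask for the structure of long sequences without such subsequences. Background can be found in \cite{GG,GHK}.

For groups of rank two both constants are known, the decisive step being Ch.~Reiher's proof of the Kemnitz conjecture \cite{Rei07}. W.A.~Schmid \cite{Sch} listed the sequences of the extremal lengths $\eta(G)-1$ and $\so(G)-1$ over $C_m\oplus C_{mn}$, under the assumption that $C_m^2$ has Property \textbf{C} and Property \textbf{D}, respectively. The first property follows from \cite{Rei10}, and the second was recently established by Liu (see the account in \cite[Section 4]{Qi}). Thus the extremal case is settled.

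For cyclic groups much more is known. S.~Savchev and F.~Chen \cite{SC} determined all sequences over $C_m$ of length $\so(C_m)-1-d$ without zero-sum subsequence of length $m$, for $d\le (m-3)/2$, and showed that their description fails for the next value of $d$. In higher rank, the expansion method of N.~Alon and M.~Dubiner \cite{AD} was combined with convex geometry by D.~Zakharov \cite{Zak}. Recently D.~Han and H.~Zhang \cite{HZ} determined $\so(C_m^3)$ and the extremal sequences for large odd $m$. For these groups, H.~Qi \cite[Proposition 7.4]{Qi} bounded the number of exceptional terms by the defect in length, for lengths at least $8.994m$, in a related problem on cross numbers. Concentration estimates of a similar kind over $C_m^2$ are used in \cite{Tiny}.

Here we extend Schmid's theorem from $d=0$ to the whole range $d\le (m-3)/2$, for both constants and every group $C_m\oplus C_{mn}$ in which $m$ exceeds an absolute constant (Theorem \ref{thm_main}). There is no condition on $n$ or on the prime divisors of $m$, and the range cannot be enlarged (Proposition \ref{prop_sharp}).

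A first, approximate description is obtained along the lines of \cite{AD,Zak}, adapted to composite moduli. To reach the exact threshold, we simplify a sequence by moves that preserve its length, and show that the desired structure can be carried back through each move. The passage from $C_m^2$ to general groups uses the inductive method, as in \cite{Sch}.

\section{Preliminaries}

Our notation is that of \cite{GG,Sch}. We write $[a,b]$ for the set of integers between $a$ and $b$, and $C_m$ for a cyclic group of order $m$. For $x\in\Z/m\Z$, let $\|x\|$ be the least absolute value of a representative of $x$.

Sequences over a finite abelian group $G$ are unordered and written multiplicatively. A sequence $S=\prod_g g^{\vo_g(S)}$ has length $|S|$, sum $\s(S)$, and support $\supp(S)$. If $T$ is a subsequence of $S$, we write $T\mid S$, and $T^{-1}S$ consists of the remaining terms. A sequence is short if its length is in $[1,\exp(G)]$. We call $S$ \emph{free} if it has no zero-sum subsequence of length $\exp(G)$, and \emph{extremal} if moreover $|S|=\so(G)-1$.

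Let $E$ be a sequence over $G$. A \emph{representation} of $g\in G$ is an equation
\[g=wa-\s(B),\]
where $a\in\supp(E)$, $w\in\N$, and $B$ is a sequence of length $w-1$ over $\supp(E)\setminus\{a\}$. We call $a$ the \emph{centre}, $w$ the \emph{weight}, $w-1$ the \emph{cost}, and the terms of $B$ the \emph{companions}. A sequence $S$ is a \emph{contraction} of $E$ if its terms can be given representations such that, for each $a$, the weights of the terms with centre $a$ add up to at most $\vo_a(E)$. Equal terms may receive different representations.

In other words, $S$ arises from a subsequence of $E$ by replacing disjoint subsequences $a^w$ by single terms $wa-\s(B)$. The total cost is at most $|E|-|S|$. Terms of weight at least two are called \emph{exceptional}. Being free and being a contraction of an extremal sequence are invariant under translation.

\section{Main result and Discussion}

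We first recall the extremal sequences over $G=C_m\oplus C_{mn}$. Property \textbf{D} says that those over $C_m^2$ have the form $T^{m-1}$. Given this, by \cite[Theorem 3.1]{Sch} the extremal sequences over $G$ are the translates of
\begin{itemize}
\item $0^{tm-1}e_1^{(n+1-t)m-1}e_2^{sm-1}(e_2-xe_1)^{(n+1-s)m-1}$, where $\{e_1,e_2\}$ is a basis, $\ord e_2=mn$, $\gcd\{x,m\}=1$, and $s,t\in[1,n]$;
\item $0^{mn-1}g_1^{m-1}g_2^{mn-1}(g_2-g_1)^{m-1}$, where $\{g_1,g_2\}$ generates $G$ and $\ord g_2=mn$.
\end{itemize}
A sequence $E$ of length $\eta(G)-1$ has no short zero-sum subsequence if and only if $0^{mn-1}E$ is extremal.

\begin{theorem}\label{thm_main}
There is an absolute constant $m_0$ with the following property. Let $G=C_m\oplus C_{mn}$ with $m\ge m_0$ and $n\in\N$, let $0\le d\le (m-3)/2$, and let $S$ be a sequence over $G$.
\begin{enumerate}
\item Suppose $|S|=\eta(G)-1-d$ and $S$ has no short zero-sum subsequence. Then there is a sequence $E$ of length $\eta(G)-1$ with no short zero-sum subsequence such that $0^{mn-1}S$ is a contraction of $0^{mn-1}E$.
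\item Suppose $|S|=\so(G)-1-d$ and $S$ has no zero-sum subsequence of length $\exp(G)$. Then $S$ is a contraction of an extremal sequence $E$.
\end{enumerate}
\end{theorem}

The proof uses neither Property \textbf{C} nor Property \textbf{D}; for $m\ge m_0$ they are the case $n=1$, $d=0$ of what we prove. Since there are at most $d$ exceptional terms, we have the following consequence.

\begin{corollary}\label{cor_del}
In both parts of Theorem \ref{thm_main}, deleting at most $d$ terms of $S$ leaves a subsequence of $E$. In particular, three elements, respectively four elements, account for all but at most $d$ terms of $S$.
\end{corollary}

Neither the bound nor the range can be improved.

\begin{proposition}\label{prop_sharp}
Let $m\ge m_0$ and $n\in\N$.
\begin{enumerate}
\item For each $d\le (m-3)/2$, and for both constants, there are sequences for which $d$ deletions are necessary in Corollary \ref{cor_del}.
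\item Both parts of Theorem \ref{thm_main} fail for $d=\lceil m/2\rceil-1$, the least integer exceeding $(m-3)/2$. If $n\ge2$, then so does Corollary \ref{cor_del}.
\end{enumerate}
\end{proposition}

We note two limitations. The proof does not give a value for $m_0$, and we do not know whether the theorem holds for all $m$. Also, unlike in the cyclic case, not every contraction is free. For example, if $\{e_1,e_2\}$ is a basis of $C_m^2$, then
\[0^{m-3}(-e_1-e_2)\,e_1^{m-1}e_2^{m-1}(e_1+e_2)^{m-1}\]
is a contraction of an extremal sequence and is not free.

\section{Proof of Theorem \ref{thm_main}}

We collect the tools first. Apart from the two quoted theorems, $m$ is assumed to be sufficiently large throughout.

\subsection{Auxiliary results}

For the first result see \cite{Rei07} and \cite[Theorem 5.8.3]{GHK}. The second is the main theorem of \cite{SC} in our terminology, together with the classical extremal case.

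\begin{theorem}\label{thm_dir}
For $m,n\in\N$ and $G=C_m\oplus C_{mn}$, we have $\eta(G)=2m+mn-2$ and $\so(G)=2m+2mn-3$.
\end{theorem}

\begin{theorem}\label{thm_SC}
Let $m\ge2$. The extremal sequences over $C_m$ are the sequences $a^{m-1}b^{m-1}$ with $\ord(b-a)=m$. A sequence over $C_m$ of length greater than $3m/2-1$ is free if and only if it is a contraction of one of them.
\end{theorem}

Put $V=C_m^2$. A \emph{block} is a zero-sum sequence of length $m$ over $V$. By Theorem \ref{thm_dir}, a free sequence over $V$ has
\begin{itemize}
\item[(F1)] fewer than $3m$ terms in any coset of a proper subgroup;
\item[(F2)] at most $m+m/q-2$ terms in any coset of a cyclic subgroup of order $m/q$.
\end{itemize}
For (F1), pass to a maximal subgroup. For (F2), one more term would allow us to extract $q$ disjoint zero-sum subsequences of length $m/q$, after a translation.

A \emph{line} is a fibre of an epimorphism $V\to\Z/m\Z$, and fibres over consecutive values are \emph{adjacent}. A block contained in two adjacent lines is contained in one of them. A \emph{frame} is a set $A=\{a_0,a_1,a_2,a_3\}$ such that $a_0,a_1$ lie on a line, $a_2,a_3$ lie on an adjacent line, and $a_0-a_1$ and $a_2-a_3$ have order $m$. Every block over a frame is constant, so $E_A=\prod_{a\in A}a^{m-1}$ is extremal. A contraction of $E_A$ is called a contraction \emph{over} $A$.

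For such a contraction $S$, the \emph{class} $S_a$ consists of the terms with centre $a$. We put
\[d_a=m-1-|S_a|,\qquad c_a=\vo_a(S),\qquad d=\sum_{a\in A}d_a=4m-4-|S|.\]
The total cost of $S_a$ is at most $d_a$. We call $S$ \emph{long} if $2d+3\le m$. We often use that terms with a common centre and total weight $m$ form a block together with their companions.

\begin{lemma}\label{lem_basic}
Let $S$ be a contraction over a frame $A$. The terms of $S$ lying in $A$ have weight one. If $S$ is long and $a\in A$, then the following hold.
\begin{enumerate}
\item $c_a\ge m-1-2d_a\ge 2+2\sum_{b\ne a}d_b$.
\item Each weight in $S_a$ is at most $c_a$, and more than $m/4$ terms of $S_a$ have weight at most two.
\item $S$ is not a contraction over any other frame.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b=wa-\s(B)\in A$ with $w\in[2,m-1]$, then $bBa^{m-w}$ is a non-constant block over $A$, which is impossible.

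The class $S_a$ has at most $d_a$ exceptional terms, which gives 1. If one of them has weight $w$, there are at most $d_a-w+2$, so $c_a\ge m-3-2d_a+w\ge w$. At most $d_a/2$ terms have weight at least three. This gives 2.

Suppose $S$ is also a contraction over $A'\ne A$. At most $2d$ terms lie outside $A\cap A'$, so $|A\cap A'|=3$. Let $a\in A\setminus A'$ and $a'\in A'\setminus A$. The class of $a$ has more than $d$ terms, none in $A\cap A'$, so it contains $a'$. Say $a'=wa-\s(B)$ with $w\ge2$. Then at most $d-w+2$ terms lie outside $A$. Hence the class of $a'$, with respect to $A'$, contains at least $(m-1-d)-(d-w+2)\ge w$ copies of $a$. The lightest one has a representation $a=w'a'-\s(B')$ with $w'\ge2$ and $w(w'-1)\le d$. Thus $ww'<m$, and $a^{m-ww'+1}B^{w'}B'$ is a non-constant block over $A$, a contradiction.
\end{proof}

If $g=wa-\s(B)$ is an exceptional term of a long contraction $S$ over $A$, then $B\mid S$ by Lemma \ref{lem_basic}.1. Replacing $gB$ by $a^w$ gives a contraction over $A$ of the same length. We call this \emph{resolving} $g$.

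The next lemma allows us to exchange one term. The idea of assigning a term to the multiplicity that prevents its completion to a block also appears in \cite[Lemma 3.2]{Qi}, following \cite{HZ}, for multiplicities at least $2(m-1)/3$. The selection of terms of given total weight is as in \cite[Proposition 3]{SC}.

\begin{lemma}\label{lem_exch}
If $Tg'$ is a long contraction over $A$ and $Tg$ is free, then $Tg$ is a contraction over $A$.
\end{lemma}

\begin{proof}
Let the numbers $d_a$ refer to $Tg'$. Since $|E_Ag|=\so(V)$, there is a block $g\prod_{b\in A}b^{l_b}$. As $Tg$ is free, $l_a>\vo_a(T)$ for some $a$. The block gives a representation of $g$ with centre $a$ and weight $m-l_a$. If the total weight of $T_a$ is less than $l_a$, we are done.

Otherwise, remove exceptional terms from $T_a$ one at a time, stopping at a term whose removal would bring the total weight below $l_a$. Such a term is reached since $\vo_a(T)<l_a$. If its weight is $w$, then removing at most $w-1$ copies of $a$ instead leaves a sequence $U$ of total weight exactly $l_a$. These copies exist by Lemma \ref{lem_basic}.2. At most $d_a$ terms were removed, so $|U|\ge m-2-2d_a$.

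Now $gU$ has total weight $m$ and $m-1-|U|\le 2d_a+1$ companions. By Lemma \ref{lem_basic}.1 these are available in $T$. So $Tg$ contains a block, a contradiction.
\end{proof}

For $k\in\{0,1\}$, let $\lc_k$ be the set of sequences over $V$ of length at least $km+(7m-5)/2$ that do not contain $k+1$ disjoint blocks. A sequence of such a length is \emph{regular} over a frame $A$ if it equals $a^{km}R$, where $a\in A$ and $R$ is a contraction over $A$. In this case $R$ is long.

\begin{lemma}\label{lem_fuse}
Let $W\in\lc_k$. Let $U\mid W$ have length $u\ge1$ and sum $uz$, where $z\notin\supp(U)$, and put $W^*=z^uU^{-1}W$.
\begin{enumerate}
\item If $\vo_z(W)\ge(k+1)(u-1)$, then $W^*\in\lc_k$.
\item Suppose $W^*$ is regular over $A$, $z\in A$, and $U=\prod_{b\in A'}b\,(2z-b)$ with $A'\subset A\setminus\{z\}$. If $|A'|=1$ or $k=0$, then $W$ is regular over $A$.
\item Suppose $W^*$ is regular over $A$, $u\le m/100$, $\vo_z(W)\ge2$, and $\vo_g(W^*)\ge50u$ for all $g\in\supp(U)$. Then $W$ is regular over $A$.
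\end{enumerate}
\end{lemma}

\begin{proof}
1. Any $k+1$ disjoint blocks in $W^*$ would use more than $\vo_z(W)$ copies of $z$. One of them would contain $z^u$, and replacing this by $U$ would give $k+1$ disjoint blocks in $W$.

For the other parts write $W^*=a^{km}R^*$, and let the numbers $d_b$ refer to $R^*$. Whenever $z^u\mid R^*$, we have $W=a^{km}R$ with the free sequence $R=z^{-u}UR^*$.

2. Here $z^u\mid R^*$. For $b\in A'$ we have $d_b\ge1$, since $b^m\nmid R$. So by Lemma \ref{lem_basic}.1, each element of $A\setminus\{b\}$ occurs at least $2d_b$ times in $R$. Give each new term $2z-b$ centre $z$ and weight two. Only the classes of the elements $b\in A'$ gain weight, and each gains one. If one of them had weight $m$, it would form a block in $R$ with its at most $d_b$ companions. Hence $R$ is a contraction.

3. Assume first that $z\notin A$ or $\vo_z(R^*)\ge10u$. In this case we only use that the terms of $U$ outside $A$ occur at least $40u$ times in $R^*$. For each such term, choose a class containing at least $10u$ of its copies, and give it the representation of the lightest of these. Terms of $U$ in $A$ get weight one. The class of $b$ in $R$ then has cost at most $1.1d_b$ and weight at most $m+u+d_b/10\le1.06m$. It has at least $0.24m$ terms of weight at most two, including one of weight one. If its weight were at least $m$, we could therefore reduce it to exactly $m$ by removing terms. Each element of $A\setminus\{b\}$ occurs at least $1.8d_b$ times in $R$, so we would obtain a block. Hence $R$ is a contraction.

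Now assume $z\in A$ and $\vo_z(R^*)<10u$. By Lemma \ref{lem_basic}.2, the class of $z$ has at least $5u$ terms of weight two. Resolve $5u$ of them in $R^*$, and make the same replacements in $U^{-1}W$. By 1, each replacement keeps $W$ in $\lc_k$. The first case applies to the resulting pair of sequences, and by 2 we can undo the replacements one at a time.
\end{proof}

We turn to the approximate structure. The proof of the next lemma begins with the expansion argument of \cite{AD}.

\begin{lemma}\label{lem_exp}
Let $\rho\in\{1,2\}$ and $0<\tau<1$. There is a constant $K$ such that the following holds for large $m$. Let $P$ be a sequence over $\Gamma=C_m^\rho$ that does not lie in a coset of a proper subgroup, even after the deletion of at most $\tau m$ terms. Then there is a subsequence $U$ of even length at most $\tau m$ whose subsums of length $|U|/2$ cover a coset of $H_0$. Here $H_0$ is the common kernel of all homomorphisms $\chi:\Gamma\to\Z/m\Z$ with $\|\chi(g-g')\|\le K$ for all terms $g,g'$ of $U^{-1}P$.
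\end{lemma}

\begin{proof}
Write $[t]D$ for the set of sums of $t$ elements of $D$. If $0\in D$ and $D$ generates a group of order $Q$, then $|[t]D|\ge\min\{t,Q\}$. If $0\in D$ and $D$ generates $\Gamma$, we claim that
\begin{equation}\label{eq_ball}
|[3t]D|\ge t^\rho\qquad\text{for }t\in[1,m].
\end{equation}
Only $\rho=2$ needs proof. Adjoining the elements of $D$ one by one gives subgroups $H_1\subset H_2$, generated by subsets of $D$, with $H_2/H_1$ cyclic and $|H_1|\le m<|H_2|$. The orders $Q_i$ of $H_1$, $H_2/H_1$, and $\Gamma/H_2$ are at most $m$. Hence
\[|[3t]D|\ge\prod_i\min\{t,Q_i\}\ge\prod_iQ_i^{\log t/\log m}=t^2.\]

Starting from $X=\{0\}$, repeatedly replace $X$ by $X+\{g,g'\}$, where $g,g'$ are unused terms of $P$ chosen to make this set as large as possible. Let $D$ be the current set of differences of unused terms, and put $\partial(v)=|(X+v)\setminus X|$. The function $\partial$ is subadditive, and a step increases $|X|$ by $\max_{v\in D}\partial(v)$.

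Suppose $|X|\le|\Gamma|/2$, and let $t=\lceil(2|X|)^{1/\rho}\rceil$. By \eqref{eq_ball} and the identity $\sum_v|X\cap(X+v)|=|X|^2$, some $v\in[3t]D$ has $\partial(v)\ge|X|/2$. So the step increases $|X|$ by at least $|X|^{1-1/\rho}/18$, and $|X|^{1/\rho}$ by at least $1/40$. After $J=\lfloor\tau m/8\rfloor$ steps we thus have $|X|\ge\gamma|\Gamma|$, where $\gamma>0$ depends only on $\tau$. Within $J$ further steps we reach a stage at which $\partial(v)\le|\Gamma|/J$ for all $v\in D$. We stop there, having used at most $\tau m/2$ terms.

Put $e_\chi(v)=e^{2\pi i\chi(v)/m}$ and $\widehat X(\chi)=|\Gamma|^{-1}\sum_{x\in X}e_\chi(x)$. For $t=\lfloor\gamma J/30\rfloor$, the set $B=[3t]D$ has at least $\beta|\Gamma|$ elements, where $\beta>0$ depends only on $\tau$. For $v\in B$,
\[\sum_\chi|\widehat X(\chi)|^2\bigl(1-\operatorname{Re}e_\chi(v)\bigr)=\frac{\partial(v)}{|\Gamma|}\le\frac{\gamma}{10}.\]
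Average this over $B$. Those $\chi$ for which the mean of $e_\chi$ on $B$ has modulus at most $1/2$ contribute at most $\gamma/5$ to $\sum_\chi|\widehat X(\chi)|^2=|X|/|\Gamma|$. By Parseval's identity there are at most $4/\beta$ other $\chi$. Consequently, the $\chi$ with $|\widehat X(\chi)|^2\ge\beta\gamma/16$ contribute more than half of this sum. For these $\chi$ and $v\in D$, the inequality $|\widehat X(\chi)|\,|1-e_\chi(v)|\le2/J$ gives $\|\chi(v)\|\le K$, with $K$ depending only on $\tau$.

Repeat the construction with the unused terms to get a second set $X'$, and let $U$ consist of all terms used. The homomorphisms just found vanish on $H_0$. By Parseval's identity, the mean square of the density of $X$ on the cosets of $H_0$ exceeds half its mean. So $X$ fills more than half of some coset, and so does $X'$. Hence $X+X'$ contains a coset of $H_0$.
\end{proof}

A \emph{family} is an infinite list of objects along which $m\to\infty$. The words ``constant'' and ``bounded'', and the symbol $o(1)$, refer to the family, and we pass to subfamilies when necessary. A \emph{relation} in a family of sets $Y\subset V$ is an equation $\s(U)=|U|z$, where $z\in Y$ and $U$ is a non-empty sequence of bounded length over $Y\setminus\{z\}$. We regard non-negative functions on finite subsets of $\Z^r$ as measures.

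\begin{lemma}\label{lem_chart}
Let $\tau>0$, and consider a family of free sequences $P$ over $V$. After passing to a subfamily, translating, and deleting at most $\tau m$ terms, the following can be achieved.
\begin{enumerate}
\item If $P$ lay on a line and had length at least $1.4m$, then $|\supp(P)|$ is bounded, and any three elements of $\supp(P)$ admit a relation.
\item If $P$ had length at least $3.4m$, then either $P$ lies on two adjacent lines, or there are homomorphisms $\psi:V\to(\Z/m\Z)^2$ with bounded kernel, a constant non-collinear finite set $F\subset\Z^2$, and a positive function $\mu$ on $F$ such that
\begin{enumerate}
\item each term of $P$ is mapped to the residue of a point of $F$, its \emph{position}, and $(\mu(x)+o(1))m$ terms have position $x$;
\item a measure $\lambda\le\mu$ whose barycentre is a lattice point in the interior of $\conv F$ has mass at most one.
\end{enumerate}
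\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\tau<1/100$.

1. By (F2), after translating and deleting at most $\tau m/2$ terms, $P$ lies in a cyclic group $\Gamma$ of order $m$ or $m/2$ and satisfies the hypothesis of Lemma \ref{lem_exp} there, with parameter $\tau/2$. We have $H_0\ne\Gamma$, since otherwise any $m-|U|/2$ terms of $U^{-1}P$ could be completed to a block. So some $\chi\ne0$ is bounded on the differences of terms of $U^{-1}P$. These differences generate $\Gamma$, so $\chi$ takes a bounded non-zero value, and its kernel is bounded. Hence $U^{-1}P$ has bounded support.

Lift the values of $\chi$ on this support to an interval of integers of bounded length. Among any three lifts, one is a convex combination of the other two. Clearing denominators and multiplying by $|\ker\chi|$ gives a relation.

2. Call $P'\mid P$ \emph{admissible} if $\limsup(|P|-|P'|)/m<\tau$. A \emph{chart} consists of a subfamily, admissible sequences $P'$, suitably translated, and homomorphisms $\psi:V\to(\Z/m\Z)^r$ that satisfy (a) for a constant finite set $F\subset\Z^r$ and a positive $\mu$, where
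\[0\in F,\qquad \langle F\rangle=q_1\Z\oplus\dots\oplus q_r\Z,\qquad q_i\mid m.\]
By (F1) the terms of $P'$ generate $V$, so $|\ker\psi|=q_1\cdots q_r\,m^{2-r}$. In particular $r\le2$. There is a chart with $r=0$.

Suppose homomorphisms $V\to(\Z/m\Z)^s$ are bounded on the differences of terms of an admissible sequence. Then there is a chart with the same kernel. Indeed, after discarding the values taken $o(m)$ times and translating, we have (a) with a constant set $F_0\subset\Z^s$ containing $0$. Choose a basis $(f_i)$ of $\Z^s$ such that $\langle F_0\rangle$ has a basis $l_1f_1,\dots,l_rf_r$. We may assume $q_i=\gcd\{l_i,m\}$ is constant. The image of $V$ is the reduction of $\langle F_0\rangle$, and it embeds in $(\Z/m\Z)^r$ by sending $l_if_i$ to $q_i$ times the $i$th unit vector.

Choose a chart with $r$ maximal and, subject to this, $q_1\cdots q_r$ minimal. Put $H=\ker\psi$. Every homomorphism $\chi:V\to\Z/m\Z$ that is bounded on the differences of an admissible subsequence of $P'$ then vanishes on $H$ for large $m$. Otherwise $(\psi,\chi)$ would give a better chart.

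We claim that no measure $\lambda$ of mass one with $0<\lambda(x)<\mu(x)$ for all $x\in F$ has its barycentre $z$ in $\Z^r$. Suppose one does. Apply Lemma \ref{lem_exp} to $P'$ with a parameter $\tau'$ so small that $U^{-1}P'$ is admissible. Then $H\subset H_0$. So there is a $U_0\mid U$ of length $|U|/2$ such that the subsums of $U$ of this length cover $\s(U_0)+H$. Let $p$ be the sum of the positions of $U_0$.

The vectors $(1,x)$, $x\in F$, generate $\Z\oplus\langle F\rangle$, which contains $(m-|U_0|,mz-p)$. Correcting the integers $\lfloor m\lambda(x)\rfloor$, we therefore find integers $t_x=m\lambda(x)+O(\tau'm+1)$ with
\[\sum_xt_x=m-|U_0|,\qquad \sum_xt_xx=mz-p.\]
The implied constant depends only on $F$. If $\tau'$ is small enough, we can choose $t_x$ terms of $U^{-1}P'$ with position $x$, for each $x$. Together with $U_0$ they have sum in $H$, and a suitable replacement of $U_0$ gives a block. This proves the claim.

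The claim implies (b): normalize a measure violating (b) to mass one, and mix it with a small multiple of an everywhere positive measure with the same barycentre. The claim also excludes $r=0$, and if $r=2$ we are done.

Let $r=1$. Then $H\cong C_{q_1}\oplus C_m$, so $\mu\le2$ by Theorem \ref{thm_dir}. The barycentres of the measures $\lambda\le\mu$ of mass one form a real interval. By the claim, it lies between two consecutive integers $j$ and $j+1$. If $F$ has a point less than $j$, it follows that $\{x\le j\}$ has mass less than one. Otherwise this set has mass at most two. The same applies to $\{x\ge j+1\}$. The total mass exceeds three, so $F=\{j,j+1\}$, and $P'$ lies on two adjacent lines.
\end{proof}

\subsection{Details of the proof}

We begin with the examples. We then treat sequences over $V$ that are concentrated on four elements, next all of $\lc_0$ and $\lc_1$, and finally general groups.

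\subsubsection{Establishing the properties of the examples}

We prove Proposition \ref{prop_sharp}. Let $\{e_1,e_2\}$ be a basis of $G$ with $\ord e_2=mn$. All examples lie in the two cosets $\langle e_1\rangle$ and $e_2+\langle e_1\rangle$, so a zero-sum subsequence of length $mn$ would lie in one of them. Each example contains $e_2^{mn-1}$. Translating by $-e_2$ and deleting the zeros gives the example for $\eta(G)$.

\smallskip\noindent
(1) Put $d'=\lfloor d/2\rfloor$ and $d''=\lceil d/2\rceil$. The sequence
\[0^{mn-1}e_1^{m-1-2d'}(2e_1)^{d'}e_2^{mn-1}(e_1+e_2)^{m-1-2d''}(2e_1+e_2)^{d''}\]
is free, since the $e_1$-coordinates in each coset add up to $m-1$. At least $d$ deletions are needed to leave at most four distinct terms.

\smallskip\noindent
(2) Let $d=\lceil m/2\rceil-1$ and $S=Te_2^{mn-1}(e_1+e_2)^{m-1}$, with $T$ chosen as follows. For $n\ge2$ take
\[T=0^{(n-1)m}e_1^{2m-3-2d}(2e_1)^{d+1}.\]
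The complement in $T$ of a zero-sum subsequence of length $mn$ would have $\lfloor m/2\rfloor-1$ terms and sum $(m-1)e_1$, which is impossible. So $S$ is free, and it has five distinct terms of multiplicity greater than $d$.

For $n=1$ take $T=0^{m-1}(2e_1)^{m/2-1}(3e_1)$ if $m$ is even, and $T=0^{m-1}(2e_1)^{(m-5)/2}(3e_1)^2$ if $m$ is odd. By \cite[Section 3]{SC}, $T$ is free and is not a contraction of an extremal sequence over $\langle e_1\rangle$. Suppose $S$ is a contraction over a frame. This frame is $\{0,e_2,e_1+e_2,a\}$, and the $\lfloor m/2\rfloor$ non-zero terms of $T$ have centre $a$. If $a\in\langle e_1\rangle$, all their companions are $0$, contrary to the choice of $T$. Otherwise $m$ is odd and all these terms have weight two, which forces $2a=3e_1+e_2$. Then $a\,e_2(e_1+e_2)^{(m-3)/2}0^{(m-1)/2}$ is a non-constant block over the frame, a contradiction.

\subsubsection{Sequences concentrated on four elements}

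Put $\theta=10^{-4}$.

\begin{lemma}\label{lem_four}
Let $a_0,a_1$ lie on a line $L_0$, and $a_2,a_3$ on an adjacent line $L_1$. If all but at most $\theta m$ terms of $S\in\lc_0$ belong to $A=\{a_0,a_1,a_2,a_3\}$, then $S$ is a contraction over some frame.
\end{lemma}

\begin{proof}
If a sequence in $\lc_0$ lies on two adjacent lines, then by (F2) each line contains more than $3m/2-1$ of its terms, and the assertion follows from Theorem \ref{thm_SC}. By Lemma \ref{lem_exch}, it suffices to reach such a sequence by exchanging one term at a time while keeping the sequence free.

Write $c_i=\vo_{a_i}(S)=m-1-\delta_i$, so that $\sum_i\delta_i<(1/2+\theta)m-1$. By (F2), the elements $f=a_0-a_1$ and $e=a_3-a_2$ have order at least $m/2$, and one of them has order $m$. A \emph{completion} of $g$ is a block $g\prod_ia_i^{l_i}$, not necessarily dividing $S$.

Call a term outside $L_0\cup L_1$ \emph{stray}. For a stray term $g$, the number $l_2+l_3$ in a completion is prescribed. It lies in $[1,m-2]$, and we call it the \emph{depth} $h(g)$. A completion exists. Indeed, the available sums form the sum of two progressions with $h(g)+1$ and $m-h(g)$ terms and differences $e$ and $f$. If neither progression repeats a value, they have $m+1$ elements in total, so their sum is a full line. Otherwise one of them is a coset of order $m/2$, and the conclusion is the same.

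\emph{Step 1.} Suppose a term $g\notin A$ has a completion with $l_i>c_i$, and put $w=m-l_i\le\delta_i$. If
\begin{equation}\label{eq_move}
w\le c_i\quad\text{and}\quad w+\delta_i\le c_j\ \text{ for all }j\ne i,
\end{equation}
then exchanging $g$ for $a_i$ keeps $S$ free. For a new block would consist of $a_i^{c_i+1}$ and $\delta_i$ other terms, and we could replace $a_i^w$ in it by $g\prod_{j\ne i}a_j^{l_j}$. We perform such exchanges as long as possible.

We may assume that a stray term remains. As $S$ is free, its completion has $l_i>c_i$ for some $i$, say $i=0$. The failure of \eqref{eq_move} gives $2\delta_0+\delta_j\ge m$ for some $j\ne0$. Hence
\[|c_0-m/2|<\theta m,\qquad \delta_1+\delta_2+\delta_3<2\theta m,\qquad \ord e=m.\]
Now consider any completion of any term outside $A$. It has $l_j\le c_j$ for $j\ge1$, since otherwise \eqref{eq_move} would hold with $i=j$. So $l_0>c_0$, and the failure of \eqref{eq_move} gives $m-l_0>(1/2-\theta)m$. Thus every such completion satisfies
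\begin{equation}\label{eq_half}
|l_0-m/2|<\theta m.
\end{equation}

\emph{Step 2. We may assume that each depth is at most $m/100$.} Suppose $h=h(g)>m/100$. By \eqref{eq_half}, $h<(1/2+\theta)m-1$. Let $l_3$ run through $[0,h]$, put $l_2=h-l_3$ and $l_1=m-1-h-l_0$, and solve $g+\sum l_ia_i=0$ for $l_0\in[0,\ord f-1]$. Each solution with $l_0\le m-1-h$ is a completion.

If $\ord f=m/2$, we get at least $h/2$ distinct values of $l_0$. By \eqref{eq_half} they all lie between $(1/2-\theta)m$ and $m/2$, which is impossible. So $e=xf$ with $x$ a unit modulo $m$. The values of $l_0$ form a progression modulo $m$ with $h+1$ terms and difference $-x$. By \eqref{eq_half}, at most $3\theta m$ of them lie outside $I=[m-h,m-1]$, and hence they miss at most $3\theta m$ elements of $I$. For $j\in[1,10\theta m]$ it follows that
\[\min\{\|jx\|,h,m-h\}=|(I+jx)\setminus I|\le j+6\theta m.\]
Thus $\|jx\|\le j+6\theta m$. Inductively $\|jx\|=j\|x\|$ in this range, and so $\|x\|=1$.

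After renumbering $a_2,a_3$ and choosing affine coordinates, we have
\[a_0=(0,0),\quad a_1=(1,0),\quad a_2=(0,1),\quad a_3=(1,1).\]
Let $(-s,-t)$, with $s,t\in[0,m-1]$, be any term outside $A$. In its completions, $l_0$ takes all values from $\max\{0,m-1-s-t\}$ to $m-1-\max\{s,t\}$. By \eqref{eq_half}, $(s,t)$ is within $2\theta m$ of $(m/2,0)$ or of $(0,m/2)$ in each coordinate. One term of each kind would form a block together with about $m/4$ copies of each $a_i$. So only one kind occurs. Interchanging the roles of $a_1$ and $a_2$ if necessary, all depths are at most $2\theta m$.

\emph{Step 3. The sum of all depths is less than $m/5$.} Otherwise there are a sequence $U$ of stray terms with total depth $h\in[0.1m,0.11m]$ and a further stray term $g$. As in Step 2, there are at least $h/2$ values $l_0\in[0,m-1]$ for which
\[\s(U)+\sum_il_ia_i=0,\qquad |U|+\sum_il_i=m,\qquad l_2+l_3=h\]
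has a solution with $l_2,l_3\ge0$ and $l_1\in\Z$. A value $l_0\le c_0$ would give a block in $S$. So we can choose $l_0\in[(1/2+\theta)m,(1-2\theta)m]$. Let $g\prod a_i^{l_i'}$ be a completion of $g$. Then $l_0+l_0'-m\in[0,c_0]$ by \eqref{eq_half}, and
\[Ug\,a_0^{l_0+l_0'-m}a_1^{l_1+l_1'}a_2^{l_2+l_2'}a_3^{l_3+l_3'}\]
has length $m$ and sum zero. The exponent of $a_1$ lies in $[0,0.9m]$, and those of $a_2,a_3$ are at most $0.12m$. This is a block in $S$, a contradiction.

\emph{Step 4.} Give height $0$ to the terms on $L_0$, height $1$ to those on $L_1$, and height $-h(g)$ to a stray term $g$. Exchange a stray term $g$ for $g'=g+a_2-a_1$, which raises its height by one. A new block would contain $g'$. Its total height is a multiple of $m$ strictly between $-m/5$ and $m$, hence zero. So it has fewer than $m/5$ terms on $L_1$. Apart from the original copies of $a_1$, at most $(1/2+2\theta)m$ terms have non-positive height. Thus the block contains $g'a_1$ and misses a copy of $a_2$. Replacing $g'a_1$ by $ga_2$ gives a block in the previous sequence.

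So the exchange keeps the sequence free. The estimates just used persist, and we repeat this step until no stray term remains.
\end{proof}

\subsubsection{The group $C_m^2$}

\begin{proposition}\label{prop_reg}
For large $m$ and $k\in\{0,1\}$, every sequence in $\lc_k$ is regular.
\end{proposition}

\begin{proof}
Fix $k$, put $\varepsilon=10^{-6}$, and suppose there is a family of counterexamples $W$. A \emph{core} is a family of sets $Y\subset V$ of constant size such that, for some constant $\varepsilon'<\varepsilon$, at most $\varepsilon'm$ terms of $W$ lie outside $Y$. We show below that cores exist.

Granting this, choose the family of counterexamples and its core so that $|Y|$ is least. Then each element of $Y$ has multiplicity at least $\gamma m$ for a constant $\gamma>0$, since otherwise it could be dropped along a subfamily. Moreover,
\begin{equation}\label{eq_norel}
\text{$Y$ admits no relation, along any subfamily.}
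\end{equation}
Indeed, given a relation $\s(U)=|U|z$, replace $U$ by $z^{|U|}$ as long as all elements of $\supp(U)$ have multiplicity at least $51|U|$. By parts 1 and 3 of Lemma \ref{lem_fuse}, each step produces a counterexample. In the end some element of $Y$ has bounded multiplicity, so there is a smaller core.

\medskip\noindent
\emph{The case $k=0$.} Cores exist by Lemma \ref{lem_chart}.2, followed in the case of two lines by Lemma \ref{lem_chart}.1 on each line. Now apply that lemma again, to the terms of $W$ in the least core $Y$. We take $\tau<\gamma$ and so small that fewer than $\varepsilon m$ terms are omitted in total. If $Y$ lies on two adjacent lines, then by \eqref{eq_norel} it has two elements on each, contrary to Lemma \ref{lem_four}.

So we have $\psi$, $F$, and $\mu$, and the total mass is at least $7/2-\varepsilon$. If the position of an element of $Y$ were a convex combination of the positions of the others, clearing denominators and multiplying by $|\ker\psi|$ would give a relation. Hence we may identify $Y$ with $F$, all points of $F$ are vertices of $\conv F$, and $\mu\le1$. Let $X$ consist of $F$ and the interior lattice points of $\conv F$. Every $\lambda\le\mu$ with barycentre in $X$ has mass at most one.

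Consider the decompositions $\mu=\sum_{z\in X}\lambda_z$ in which each $\lambda_z$ is zero or has barycentre $z$. Let $\nu(z)\le1$ be the mass of $\lambda_z$, and choose the decomposition minimizing $\sum_z\nu(z)|z|^2$. Let $A$ be the support of $\nu$. Then $|A|\ge4$. By strict convexity of $|z|^2$, the only points of $X$ in $\conv A$ are its vertices.

A convex lattice polygon without interior lattice points is either a triangle or lies between two consecutive lattice lines \cite{Rab}. So, in suitable affine lattice coordinates $(\xi,y)$, the set $A$ consists of points $a_0,a_1$ with $y=0$ and $a_2,a_3$ with $y=1$. As $Y$ does not lie on two adjacent lines, we may assume that $F$ has a point with $y<0$. Lattice points between $a_0$ and $a_1$ would then belong to $X$. So we may take
\[a_0=(0,0),\quad a_1=(1,0),\quad a_2=(0,1),\quad a_3=(s,1),\qquad s\ge1.\]
Every lattice point with $y\le0$ lies in
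\[a_0+\N_0(a_0-a_1)+\N_0(a_0-a_2)\quad\text{or}\quad a_1+\N_0(a_1-a_0)+\N_0(a_1-a_3).\]
If $F$ has a point with $y>1$, then $s=1$ and the analogous statement holds for $y\ge1$. Otherwise $a_2,a_3$ are the only points of $F$ with $y\ge1$. Thus we can assign each $x\in F\setminus A$ to some $a\in A$ such that $x-a$ is a sum of $\beta(x)\ge1$ vectors $a-b$, with $b$ a neighbour of $a$ in the quadrilateral $A$.

Suppose a point is assigned to $a$. Then $a$ is not a vertex of $\conv F$, so $a\notin F$. By linear programming duality, the largest mass of a measure $\lambda\le\mu$ with barycentre $a$ equals $\sum_x\mu(x)\phi(x)$ for some function
\[\phi(x)=\max\{0,1+\ell(x-a)\},\qquad \ell\text{ linear}.\]
Since $\phi$ is convex, $\sum\nu\phi\le\sum\mu\phi\le1$. Let $t$ be the maximum of $\phi$ on $A\setminus\{a\}$, attained at $b$. From $\nu(a)+t\nu(b)\le1$ and $\nu(a)+\nu(b)\ge3/2-\varepsilon$ we get $t\le1/2+\varepsilon$. A point $x$ assigned to $a$ satisfies $\phi(x)\ge1+(1-t)\beta(x)$. So these points have total mass $M<0.7$.

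As the mass of $\mu$ exceeds $3.4$, only one element of $A$ has points assigned to it. By symmetry it is $a_0$. We have $M\ge1/2-\varepsilon$ and $\mu(b)\ge3/2-\varepsilon-M>M$. If $M'$ is the mass of the points with $\beta(x)\ge2$, then
\[1\ge(2-t)M+(1-t)M'+t\mu(b)\ge2M+(1-t)M'.\]
Hence $M\le1/2$, $M'\le5\varepsilon$, and $\mu(a_j)\ge1-\varepsilon$ for $j\ge1$. Apart from $M'$, all remaining mass is on $g=(-1,0)$ and $g'=(0,-1)$.

If $\mu(g')\le\theta/2$, then Lemma \ref{lem_four} applies to $g,a_1,a_2,a_3$. So $\mu(g')>\theta/2$. Then $s=1$, because $a_1$ is a vertex of $\conv F$. It follows that $\psi$ is bijective, and we may regard our coordinates as affine coordinates on $V$. By symmetry, $\mu(g)>\theta/2$.

We claim that replacing $ga_1g'a_2$ by $a_0^4$ keeps $W$ free. Consider a block in the new sequence. If it uses an even number of the new copies of $a_0$, we replace them by the old pairs and get a block in $W$. If it uses three, we replace two by $ga_1$. So we may assume it is $a_0B$, where $Bg'a_2\mid W$, and either $a_1\mid B$ or $Bga_1g'a_2\mid W$. We use the identities
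\[a_0+a_3=a_1+a_2,\qquad a_0+a_1=g'+a_3,\qquad a_0+a_2=g+a_3.\]
If $B$ contains all copies of $a_3$, it has at most $2\varepsilon m$ other terms, and the first identity yields a block in $W$. Suppose it does not. If $a_1\mid B$, we use the second identity. If $a_1\nmid B$, then $B$ contains $a_2$ or $a_3$, since fewer than $m-1$ terms of $W$ lie outside $\{a_1,a_2,a_3\}$. We then use the third or the first identity. This proves the claim.

Continue replacing pairs $ga_1$ and $g'a_2$ by $a_0^2$, until $(\mu(g)+o(1))m$ and $(\mu(g')+o(1))m$ pairs, respectively, have been replaced. By Lemma \ref{lem_fuse}.1 the sequence stays free. The result is a contraction by Lemma \ref{lem_four}. Each $a_i$ occurs in it more than $m/2$ times, so its frame is $A$. By Lemma \ref{lem_fuse}.2 we can undo all replacements, the first one with $A'=\{a_1,a_2\}$. So $W$ is regular, a contradiction.

\medskip\noindent
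\emph{The case $k=1$.} By Theorem \ref{thm_dir}, any $T\mid W$ with $|T|\le m/2$ is disjoint from some block. Removing this block, we see that $T$ divides a sequence $R\in\lc_0$ with $R\mid W$. By the first case, $R$ is a contraction.

Let $\tau=\varepsilon/3$. In a long contraction, all but at most $\tau m$ terms have cost at most $1/\tau$, and these take at most $K$ values, for a constant $K$. Put $t=\lfloor\tau m/K\rfloor$ and $T=\prod_gg^{\min\{\vo_g(W),t\}}$. A subsequence of $T$ dividing a long contraction has length at most $2\tau m$. By the previous paragraph, $|T|\le2\tau m$. So the elements of multiplicity greater than $t$ form a core.

Let $Y$ now be the least core, and suppose $|Y|\ge5$. Choose $R$ as above, a contraction over $A$, containing at least $\lfloor\vo_y(W)/10\rfloor$ copies of each $y\in Y$. Then each $y\in Y$ has a representation of bounded weight. If $A\subset Y$, a fifth element of $Y$ gives a relation. So some $a\in A$ is not in $Y$, and $2\le\vo_a(R)<\varepsilon m$. By Lemma \ref{lem_basic}, the other three elements of $A$ have multiplicity greater than $(1-\varepsilon)m$, and $Y$ contains an element $g=2a-b$ with $b\in A\setminus\{a\}$.

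Replace $gb$ by $a^2$ in $W$ until $g$ or $b$ has bounded multiplicity. By Lemma \ref{lem_fuse} we still have a counterexample. If $g$ has bounded multiplicity, then $(Y\setminus\{g\})\cup\{a\}$ is a least core containing $A$, and we again get a relation. If $b$ has bounded multiplicity, then $a$ occurs more than $3m/2$ times. Removing $a^m$ leaves a contraction, whose frame must contain $a$. So the sequence is regular. Both cases are contradictory.

Hence $|Y|\le4$. Then $W=g^mR$ for some $g\in Y$, and $R\in\lc_0$ is a contraction over a frame $A$. As $W$ is not regular, $g\notin A$. Yet $\vo_g(R)\ge(1/2-2\varepsilon)m$, while the total cost is less than $m/2$. So the sum of $w-2$ over the exceptional terms is at most $2\varepsilon m$. In particular, $g=2a-b$ with distinct $a,b\in A$.

Resolve all terms of weight two in $R$. After this, each element of $A$ occurs at least $m/3$ times, and this remains so while we resolve the other exceptional terms. By Lemma \ref{lem_fuse}.1 we obtain $g^mR'\in\lc_1$ with $R'\mid E_A$. Let $c_b=\vo_b(R')=m-1-d_b$. The two blocks
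\[(gb)^ja^{m-2j},\qquad j=\lfloor c_b/2\rfloor\ \text{ and }\ j=\lceil c_b/2\rceil,\]
together use $2+2d_b$ copies of $a$. By Lemma \ref{lem_basic}.1 their product divides $g^mR'$, a contradiction.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm_main}.2}

For $n=1$ this is Proposition \ref{prop_reg} with $k=0$. Let $n\ge2$, and let $\varphi:G\to G/mG\cong V$ be the canonical map; note that $mG\cong C_n$. We call a sequence over $G$ a block, or a \emph{double block}, if its image is a zero-sum sequence of length $m$, or $2m$, respectively.

By Theorem \ref{thm_dir} we can write $S=S_1\cdots S_{2n-2}R$ with blocks $S_j$ and $|R|=4m-4-d$, and $S$ does not contain $2n-1$ disjoint blocks. So $\varphi(R)\in\lc_0$ and $\varphi(S_jR)\in\lc_1$. Applying Proposition \ref{prop_reg} to each $j$ in turn, we may assume that every $\varphi(S_j)$ is constant. By the same proposition and Lemma \ref{lem_basic}.3, $\varphi(R)$ is a contraction over a frame $\bar A=\{\bar a_0,\bar a_1,\bar a_2,\bar a_3\}$ that contains the terms of all $\varphi(S_j)$.

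By Theorem \ref{thm_SC}, the sums $\s(S_j)$ form a sequence $u^{n-1}v^{n-1}$, where $v-u$ generates $mG$. The negatives of its subsums of length $n-2$ cover $mG\setminus\{u+v\}$. Hence, as in \cite{Sch},
\begin{equation}\label{eq_double}
\text{every double block in $R$ has sum $u+v$.}
\end{equation}

Consider the lattice
\[\Lambda=\{(i,j)\in\Z^2\colon i(\bar a_0-\bar a_1)+j(\bar a_2-\bar a_3)=0\}.\]
The set $Q=\Lambda\cap[1,m-1]^2$ has exactly one point in each row and each column of the square. For $(i,j)\in Q$, the sequence $\bar a_0^{\,i}\bar a_1^{\,m-i}\bar a_2^{\,j}\bar a_3^{\,m-j}$ has sum zero. Write $c_l=\vo_{\bar a_l}(\varphi(R))=m-1-\delta_l$. Let $b$ be the number of exceptional terms, so that $\sum_l\delta_l=d+b$. The points of $Q$ whose sequence divides $\varphi(R)$ form the set
\[Q_R=\Lambda\cap\bigl([\delta_1+1,c_0]\times[\delta_3+1,c_2]\bigr),\qquad |Q_R|\ge m-1-d-b\ge2.\]
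So for each $l$, some double block in $R$ uses some but not all of the terms above $\bar a_l$. By \eqref{eq_double}, all these terms equal one element $a_l$. Swapping a term of some $S_j$ with a term of $R$ of the same image gives another decomposition, to which this argument applies. As $c_l\ge2$, each $S_j$ therefore equals $a_l^m$ for some $l$.

Put $D_{ij}=a_0^ia_1^{m-i}a_2^ja_3^{m-j}$. We claim that
\begin{equation}\label{eq_all}
\s(D_{ij})=u+v\qquad\text{for all }(i,j)\in Q.
\end{equation}
For the proof of this claim only, replace $R$ by a sequence of the same length with $b$ least, subject to the following: $\varphi(R)$ is a free contraction over $\bar A$, the terms above $\bar a_l$ equal $a_l$, and \eqref{eq_double} holds.

Suppose \eqref{eq_all} fails. The map $(i,j)\mapsto\s(D_{ij})$ extends to an affine map on $\Lambda$, and it is constant on $Q_R$. If $Q_R$ were not collinear, a triangle of least area in it would be an affine basis of $\Lambda$. So $Q_R$ is an arithmetic progression. Also $\bar a_2-\bar a_3\ne\pm(\bar a_0-\bar a_1)$, since otherwise $Q$ is a diagonal and $Q_R$ contains two consecutive points of it. Thus both entries of the difference of $Q_R$ are non-zero, and one has absolute value at least two. Hence $|Q_R|\le m/2$, which forces $b\ge1$.

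Let $g$ be an exceptional term of least weight $w$. By symmetry we may assume
\begin{equation}\label{eq_rep}
\varphi(g)=w\bar a_0-\s(\varphi(B)),\qquad B=a_1^{\beta_1}a_2^{\beta_2}a_3^{\beta_3},\qquad h=\beta_2+\beta_3.
\end{equation}
Suppose some $(i,j)\in Q$ satisfies $i\ge w$ and $D_{ij}B\mid R$. Applying \eqref{eq_double} to $D_{ij}$ and $a_0^{-w}gBD_{ij}$ gives $g+\s(B)=wa_0$. Since $c_0\ge w$, replacing $gB$ by $a_0^w$ then creates no new subsums of any given length. This contradicts the minimality of $b$.

So the two conditions exclude all $m-1$ points of $Q$. They exclude at most $\delta_0+\max\{w-1,\delta_1+\beta_1\}$ values of $i$ and $\delta_2+\delta_3+h$ values of $j$. Therefore
\begin{equation}\label{eq_count}
b+(w-1)+\max\{h-\delta_1,0\}\ge m-1-d\ge\frac{m+1}2\ge d+2.
\end{equation}
Since $b(w-1)\le d$, we have $b+w-1\le d+1$, and so $h>\delta_1$. If $b\ge3$ and $w\ge3$, the left side is at most $b+2(w-1)\le2d/3+4$, which is too small. Two cases remain.

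First, suppose $w=2$. Then \eqref{eq_count} gives $h=1$, $\delta_1=0$, and $b=d$. So all weights are at most two, and the class of $\bar a_0$ has total weight $m-1$. Say $B=a_2$, and write $\bar a_3-\bar a_2=x(\bar a_0-\bar a_1)$ with $x\in[2,m-2]$. Then $\varphi(g)$ has a second representation with centre $\bar a_0$, of weight $x+2$ and with companions $\bar a_3\bar a_1^{\,x}$. Among the other terms of the class we can select some of total weight $m-x-2$. All companions are available, by $c_1=m-1$ and Lemma \ref{lem_basic}.1. So $\varphi(R)$ contains a block, a contradiction.

Second, suppose $b\le2$. Then \eqref{eq_count} gives $\delta_0\ge w>m/4$, while $|Q_R|\ge(m-3)/2$. So the difference of $Q_R$ is $(\pm1,\pm2)$, that is, $\bar a_0-\bar a_1=\pm2(\bar a_2-\bar a_3)$. Combine $g$ with $h$ terms from $\{a_2,a_3\}$ and $m-1-h$ terms from $\{a_0,a_1\}$. The number of copies of $a_3$ can be anything in $[0,h]$. Since $\delta_1<h<\delta_0$, the number of copies of $a_0$ can be anything in $[0,c_0]$. The images of the sums are $2c_0+h+1$ consecutive multiples of $\bar a_2-\bar a_3$, and none is zero. As $c_0\ge(m+1)/2-b$, this gives $h\le2b-3$. So $b=2$ and $h=1$. The left side of \eqref{eq_count} is then at most $d/2+3$, a contradiction. This proves \eqref{eq_all}.

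We return to the original $R$, and put
\[E=(a_0a_1a_2a_3)^{m-1}S_1\cdots S_{2n-2},\]
so that $|E|=\so(G)-1$. Suppose $E$ has a zero-sum subsequence of length $mn$, and remove from it as many factors $a_l^m$ as possible. Since $\bar A$ is a frame, what remains is empty or some $D_{ij}$. By \eqref{eq_all}, the sum of the subsequence is $tu+(n-t)v$ with $t\in[1,n-1]$, which is not zero. Hence $E$ is extremal.

It remains to lift the representations to $G$. Let $g$ be any exceptional term of $R$, with notation as in \eqref{eq_rep}. For $(i,j)\in Q$, the double block $a_0^{-w}gBD_{ij}$ is a subsequence of $R$ provided that
\[w\le i\le c_0+w,\qquad i>\delta_1+\beta_1,\qquad \delta_3+\beta_3<j\le c_2-\beta_2.\]
These conditions exclude at most
\[(w-1)+(\delta_0-w)+\delta_1+\delta_2+\delta_3+(w-1)=d+b+w-2\le2d<m-1\]
points of $Q$. So such a double block exists, and \eqref{eq_double} and \eqref{eq_all} give $g=wa_0-\s(B)$. Thus $S$ is a contraction of $E$, in which all terms lying in $\supp(E)$ have weight one. This completes the proof of part 2.

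\subsubsection{Proof of Theorem \ref{thm_main}.1}

The sequence $0^{mn-1}S$ is free and has length $\so(G)-1-d$. By the proof of part 2, it is a contraction of an extremal sequence $E'$ in which all terms lying in $\supp(E')$ have weight one. Since $mn-1>d$, we have $0\in\supp(E')$, and hence $E'=0^{mn-1}E$. The sequence $E$ has length $\eta(G)-1$ and no short zero-sum subsequence. This completes the proof of part 1.

\begin{thebibliography}{99}

\bibitem{AD} N.~Alon and M.~Dubiner, A lattice point problem and additive number theory, \emph{Combinatorica} \textbf{15} (1995), 301--309.

\bibitem{EGZ} P.~Erd\H{o}s, A.~Ginzburg, and A.~Ziv, Theorem in the additive number theory, \emph{Bull. Res. Council Israel} \textbf{10F} (1961), 41--43.

\bibitem{GG} W.~Gao and A.~Geroldinger, Zero-sum problems in finite abelian groups: a survey, \emph{Expo. Math.} \textbf{24} (2006), 337--369.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.

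\bibitem{HZ} D.~Han and H.~Zhang, On the Erd\H{o}s--Ginzburg--Ziv problem for $\Z_n^r$, arXiv:2610.40095, and their work on rank three as described in \cite{Qi}.

\bibitem{Qi} H.~Qi, Direct and inverse results on zero-sum subsequences of cross number one, arXiv:2612.28011.

\bibitem{Rab} S.~Rabinowitz, A census of convex lattice polygons with at most one interior lattice point, \emph{Ars Combin.} \textbf{28} (1989), 83--96.

\bibitem{Rei07} Ch.~Reiher, On Kemnitz' conjecture concerning lattice-points in the plane, \emph{Ramanujan J.} \textbf{13} (2007), 333--337.

\bibitem{Rei10} Ch.~Reiher, \emph{A proof of the theorem according to which every prime number possesses Property B}, Ph.D. thesis, University of Rostock, 2010.

\bibitem{SC} S.~Savchev and F.~Chen, Long $n$-zero-free sequences in finite cyclic groups, \emph{Discrete Math.} \textbf{308} (2008), 1--8.

\bibitem{Sch} W.A.~Schmid, Restricted inverse zero-sum problems in groups of rank 2, \emph{Q. J. Math.} \textbf{63} (2012), 477--487.

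\bibitem{Zak} D.~Zakharov, Convex geometry and the Erd\H{o}s--Ginzburg--Ziv problem, arXiv:2002.09892.

\bibitem{Tiny} \emph{Tiny zero-sum subsequences over finite abelian groups of rank two}, preprint, arXiv:2612.46627.

\end{thebibliography}

\end{document}
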